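\documentclass{article}
\usepackage[top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}[section]

\title{A converse to the central limit theorem for biorthogonal ensembles}
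\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\normalsize
\noindent We classify the Gaussian limits of linear statistics of biorthogonal ensembles with a finite-term recurrence. For an arbitrary right-limit of the recurrence matrix, we prove a dichotomy. Either no non-constant polynomial statistic splits off as an independent Gaussian, or all polynomials in a subspace of finite codimension do, and the fluctuations come from an algebraic spectral curve. If the central limit theorem (CLT) holds for all polynomials, the covariance is given by a Wiener--Hopf decomposition on this curve, or equivalently by its Bergman kernel. It is determined, up to finitely many choices, by a bounded number of branch points. For Hermitian ensembles, the limiting variances are exactly the Dirichlet integrals over an explicit class of bordered Riemann surfaces. In particular, we find a universality class of genus one whose variance is not a linear combination of variances of Szeg\H{o} type.
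\end{abstract}

{\bf Keywords:} biorthogonal ensembles; cumulants; central limit theorems; right-limits; spectral curves.

{\bf Mathematics Subject Classification.} 60B20, 60G55, 60F05, 14H70

\section{Introduction}

The eigenvalues of a large random matrix repel each other so strongly that a smooth linear statistic $\sum F(\lambda_k)$ has fluctuations of order one. For unitary invariant ensembles with a regular potential and limiting spectrum $[-1,1]$, Johansson \cite{Johansson} proved that these fluctuations are Gaussian with variance
\begin{equation}\label{GUE}
\frac14\sum_{k\ge1}k\,c_k^2,\qquad\text{where}\quad F(\cos\theta)=\sum_{k\ge0}c_k\cos k\theta .
\end{equation}
If the spectrum has several components, the CLT survives on a subspace of finite codimension, and the remaining fluctuations are described by the theta function of a hyperelliptic curve, \cite{Pastur,Shcherbina,BG}. An algebraic curve appears in many other solved models, and its Bergman kernel gives the covariance. In the topological recursion \cite{EO}, this kernel is part of the initial data. In such results the curve comes from the assumptions on the model. We will show that, for a large class of point processes, it is forced by Gaussianity itself.

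A {\it biorthogonal ensemble} (BOE), \cite{Borodin}, is a process of $N$ points $\xi_1,\dots,\xi_N$ on $(\R,\mu_N)$ with joint density
\[
\frac1{N!}\det\big[\varphi_{j-1}(\xi_i)\big]_{i,j=1}^N\det\big[\tilde\varphi_{j-1}(\xi_i)\big]_{i,j=1}^N,\qquad \int\varphi_j\tilde\varphi_k\,d\mu_N=\delta_{jk}\quad(j,k\ge0).
\]
The functions may depend on $N$. We assume that $x\varphi_j=\sum_kJ^{(N)}_{jk}\varphi_k$, where the {\it recurrence matrices} $J^{(N)}$ have bounded bandwidth. A {\it right-limit} is an entrywise limit $L_{ij}=\lim J^{(N)}_{N+i,N+j}$, $i,j\in\Z$, along a subsequence.

Breuer and Duits \cite{BD} proved that if $L$ is a Laurent matrix with symbol $s(u)$, then polynomial statistics satisfy a CLT with the variance of the Strong Szeg\H{o} theorem,
\begin{equation}\label{Szego}
\sum_{k\ge1}k\,\widehat F_k\widehat F_{-k},\qquad\text{where}\quad F(s(u))=\sum_k\widehat F_ku^k .
\end{equation}
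Duits, Fahs and Kozhan \cite{DFK} obtained this formula with a rational symbol for multiple orthogonal polynomial ensembles. Lambert \cite{Lambert} showed that every bounded right-limit determines a limit law, and expressed its cumulants as sums over lattice paths. For a Laurent matrix, the sums of order at least three vanish by a combinatorial lemma of Soshnikov \cite{Soshnikov}. Lambert observed that these cancellations must impose strong constraints on $L$, and proposed the Laurent property as the natural one.

In this article we determine what the cancellations imply. They force the existence of an algebraic curve, and the variance is the analogue of \eqref{Szego} on that curve. They do not force genus zero, and we construct ensembles which satisfy a CLT of a new type. The proof sums the cumulants in terms of one projection-valued power series $\Pi(z)$ of finite size. The coefficients of $\Pi$ over the field of rational functions generate a Lie algebra, and the vanishing of the cumulants gives Cartan's criterion for this algebra to be solvable.

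Section~\ref{sect:results} states the results. Section~\ref{sect:background} recalls the cumulant and Wiener--Hopf methods and discusses related work. In section~\ref{sect:examples}, we construct matrices and ensembles which realize the covariances in our classification. The converse statements are proved in section~\ref{sect:proofs}. Section~\ref{sect:monodromy} uses monodromy to compare the resulting universality classes.

\section{Main results}\label{sect:results}

A {\it band matrix} is a complex matrix $L=(L_{ij})_{i,j\in\Z}$ with $L_{ij}=0$ for $|i-j|>r$. It need not be bounded. Let $P$ be the projection onto the coordinates $j<0$, let $Q=1-P$, and let $L_M$ be the restriction of $L$ to $\{-M,\dots,M-1\}$. For $n\ge2$ and $F_1,\dots,F_n\in\C[x]$, put
\begin{equation}\label{kappa}
\kappa_n(F_1,\dots,F_n)=\partial_{t_1}\cdots\partial_{t_n}\log\det\Big(P\,e^{\sum_jt_jF_j(L_M)}\big|_{\Ran P}\Big)\Big|_{t=0}.
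\end{equation}
We use two facts from \cite[Lemma 2.1 and Theorem 2.4]{Lambert}. First, \eqref{kappa} is a sum over closed paths of bounded length which visit both sides of the origin, so it does not depend on $M$ once $M$ is large. Second, if $L$ is a bounded right-limit of a BOE and $F$ is real, then the centered statistic $\sum F(\xi_k)$ converges in law, along the same subsequence, to a variable $X(F)$ with cumulants $\kappa_n(F,\dots,F)$. We collect the cumulants in the formal series
\[
W_n(z_1,\dots,z_n)=\sum_{k_1,\dots,k_n\ge0}\kappa_n(x^{k_1},\dots,x^{k_n})\prod_{i=1}^nz_i^{-k_i-1}.
\]

The space $\mathcal E=\Ran[P,L]=\Ran PLQ\oplus\Ran QLP$ has dimension $d\le2r$. Let $\rho\le r$ be the rank of $PLQ$. The series
\[
\Pi(z)=(z-L)P(z-L)^{-1}\big|_{\mathcal E}=\Big(P+\sum_{k\ge0}[P,L]L^kz^{-k-1}\Big)\Big|_{\mathcal E}
\]
is an idempotent $d\times d$ matrix of rank $\rho$ over the field $\K=\C((1/z))$. For matrices $a_1,\dots,a_n$ over $\K$, define
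\begin{equation}\label{Omega}
\Omega_n(a_1,\dots,a_n)=-\sum_{(i_1\cdots i_n)}\frac{\tr\big[a_{i_1}(z_{i_1})\cdots a_{i_n}(z_{i_n})\big]}{(z_{i_1}-z_{i_2})(z_{i_2}-z_{i_3})\cdots(z_{i_n}-z_{i_1})},
\end{equation}
where the sum is over the $(n-1)!$ cyclic orders of $\{1,\dots,n\}$.

\begin{lemma}\label{thm:cumulants}
For every band matrix and every $n\ge2$,
\begin{equation}\label{cumulants}
W_n=\Omega_n(\Pi,\dots,\Pi)-\frac{\rho\,\delta_{n,2}}{(z_1-z_2)^2}.
\end{equation}
\end{lemma}
\begin{proof}Section~\ref{sect:formula}.\end{proof}

\begin{definition}
A polynomial $F$ is a Gaussian direction if $\kappa_n(F,F_2,\dots,F_n)=0$ for all $n\ge3$ and all polynomials $F_2,\dots,F_n$. The matrix $L$ is Gaussian if $\kappa_n=0$ for all $n\ge3$.
\end{definition}

For the limit of a BOE, a real $F$ is a Gaussian direction when $X(F)$ is Gaussian and the residual of the linear regression of $X$ on $X(F)$ is independent of $X(F)$. By polarization, $L$ is Gaussian exactly when the CLT holds for every real polynomial.

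\begin{theorem}\label{thm:dichotomy}
For any band matrix, the following are equivalent.
\begin{itemize}
\item[(i)] Some non-constant polynomial is a Gaussian direction.
\item[(ii)] The Gaussian directions have finite codimension in $\C[x]$.
\item[(iii)] There are a polynomial $d\times d$ matrix $Y(z)$, diagonalizable for generic $z$, and an idempotent $\Pi_0\in\K[Y]$ such that \eqref{cumulants} holds for all $n\ge2$ with $\Pi_0$ in place of $\Pi$.
\end{itemize}
\end{theorem}
\begin{proof}Section~\ref{sect:dichotomy}.\end{proof}

In (iii), $\Pi_0$ is a spectral projection of $Y$, and we call $\det(y-Y(z))=0$ the {\it spectral curve}. So the picture found in the multi-cut regime is the only alternative to having no Gaussian direction at all. We now describe the curves for which every direction is Gaussian.

\begin{definition}
Let $\Sigma$ be a compact Riemann surface, possibly disconnected, and let $x$ be a meromorphic function which is non-constant on each component. Let the poles of $x$ be divided into two sets $I$ and $I^c$. We call $(\Sigma,x,I)$ a Wiener--Hopf curve if, for every polynomial $F$,
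\[
F(x)=F_++F_- ,
\]
where $F_+$ and $F_-$ are meromorphic on $\Sigma$, with poles only in $I$ and $I^c$ respectively. Its covariance is
\begin{equation}\label{V}
\V(F,G)=\sum_{p\in I}\Res_p\,F_+\,dG_- .
\end{equation}
\end{definition}

The functions $F_\pm$ are unique up to locally constant terms, which do not affect \eqref{V}. By the residue criterion for Mittag-Leffler problems, \cite[Theorem 18.2]{Forster}, they exist if and only if
\begin{equation}\label{ML}
\sum_{p\in I}\Res_p\,F(x)\,\eta=0\qquad\text{for every holomorphic differential $\eta$ on $\Sigma$.}
\end{equation}
In genus zero this is no condition, and the choice $x=s(u)$, $I=\{\infty\}$ gives \eqref{Szego}. Our main result is the following converse to the CLT.

\begin{theorem}\label{thm:converse}
If a band matrix is Gaussian, then $\kappa_2$ is the covariance of a Wiener--Hopf curve with $\deg x=d$. Conversely, the covariance of any Wiener--Hopf curve is the form $\kappa_2$ of a Gaussian band matrix.
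\end{theorem}
\begin{proof}Sections~\ref{sect:converse} and~\ref{sect:Krichever}.\end{proof}

Formula \eqref{Bergman} below expresses this covariance through the Bergman kernel of $\Sigma$. The variance \eqref{GUE} depends only on the two edges of the spectrum. The next result shows that this kind of universality follows from the CLT alone.

\begin{corollary}\label{thm:universality}
Let $L$ be a Gaussian band matrix with $d\ge1$.
\begin{itemize}
\item[(a)] $W_2$ is an algebraic function, branched in each variable over at most $2d-2$ points of the Riemann sphere. Given $d$ and these points, only finitely many covariances are possible.
\item[(b)] If the variance is $2/\beta$ times \eqref{GUE}, as for a $\beta$-ensemble, then $2/\beta\in\{1,\dots,r\}$.
\end{itemize}
\end{corollary}
\begin{proof}Section~\ref{sect:monodromy}.\end{proof}

For Hermitian matrices, we can decide exactly which covariances come from point processes. Let $S$ be a finite disjoint union of compact Riemann surfaces with non-empty boundary. Let $x$ be meromorphic on $S$, non-constant on each component, and finite and real on $\partial S$. For a real polynomial $F$, let $u_F$ be the harmonic function on $S$ with boundary values $F(x)$. We call $(S,x)$ {\it admissible} if every $u_F$ has a single-valued harmonic conjugate.

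\begin{theorem}\label{thm:Hermitian}
Suppose that a BOE has a bounded Hermitian right-limit and that $X(F)$ is Gaussian for every real polynomial $F$. Then there is an admissible pair $(S,x)$ such that, for all such $F$,
\begin{equation}\label{Dirichlet}
\operatorname{Var}X(F)=\frac1{4\pi}\int_S|\nabla u_F|^2 .
\end{equation}
Conversely, for every admissible pair there are BOEs with Hermitian recurrence matrices which satisfy the CLT with variance \eqref{Dirichlet} as $N\to\infty$.
\end{theorem}
\begin{proof}Sections~\ref{sect:real} and~\ref{sect:Hardy}.\end{proof}

Hermitian Laurent matrices correspond to the disk. The annulus already gives a new class.

\begin{theorem}\label{thm:elliptic}
Let $0<\lambda<1$. Let $x(u)$ be a meromorphic function of degree $n$ on the torus $\C^*/\lambda^{\Z}$ which is finite and real for $|u|=1$. There are BOEs with Hermitian recurrence matrices which satisfy the CLT with variance
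\begin{equation}\label{elliptic}
2\sum_{k\ge1}k\,\frac{1-\lambda^k}{1+\lambda^k}\,|\widehat F_k|^2,\qquad\text{where}\quad F(x(e^{i\theta}))=\sum_k\widehat F_ke^{ik\theta}.
\end{equation}
If $n\ge4$ and $x$ has $2n$ distinct critical values, then \eqref{elliptic} is not a finite linear combination of covariances of curves of genus zero. Such functions $x$ exist for all $\lambda$ and all $n\ge4$.
\end{theorem}
\begin{proof}Sections~\ref{sect:annulus} and~\ref{sect:monodromy}.\end{proof}

Proposition~\ref{thm:reflection} shows that curves of genus zero and one suffice whenever the monodromy of the covariance is generated by reflections.

\begin{remark}
Two questions are left open. For non-Hermitian matrices, we do not determine which Wiener--Hopf curves come from non-negative densities. We also do not know whether, for bounded Hermitian $L$, condition (i) can be weakened to the Gaussianity of a single $X(F)$. For unbounded $L$ it cannot: the trace of a GUE matrix of fixed size is Gaussian, but the corresponding series $W_2$ diverges.
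\end{remark}

\section{Background and discussion}\label{sect:background}

\subsection{The cumulant method}

Let $L$ be a finite matrix and $P$ any idempotent. We write $f$ for $f(L)$ and put $\tau_P(f)=\det(Pe^f|_{\Ran P})$. Let $\kappa_n^P$, $n\ge1$, be the derivatives of $\log\tau_P$ at $0$. For small $f$, the projection onto $e^f\Ran P$ along $\Ran Q$ is
\[
P_f=e^fP\,(Pe^fP)^{-1}P ,
\]
where the inverse is taken on $\Ran P$. Then $\tau_P(f+g)=\tau_P(f)\,\tau_{P_f}(g)$, and therefore
\begin{equation}\label{tilt}
\kappa^P_{n+1}(g_1,\dots,g_n,f)=\frac{d}{dt}\,\kappa_n^{P_{tf}}(g_1,\dots,g_n)\Big|_{t=0},\qquad \frac{d}{dt}P_{tf}\Big|_{t=0}=QfP .
\end{equation}
Since $\kappa_1^P(g)=\tr Pg$, we get $\kappa_2^P(g_1,g_2)=\tr Pg_1Qg_2$. Applied to $P_f$, this gives
\begin{equation}\label{second}
\sum_{k\ge0}\frac1{k!}\,\kappa_{k+2}(g_1,g_2,f,\dots,f)=\tr\big[P_f\,g_1\,(1-P_f)\,g_2\big].
\end{equation}
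For polynomials, each Taylor coefficient in $f$ of \eqref{second} involves only finitely many entries near the origin. Hence \eqref{second} holds for every band matrix as an identity of formal series.

Cyclic sums of the form \eqref{Omega} were used by Berg\`ere and Eynard \cite{BE} for differential systems. For tridiagonal matrices, lemma~\ref{thm:cumulants} is essentially the formula of Dubrovin and Yang \cite{DY} for the Toda lattice. Dubrovin \cite{Dubrovin} proved that, for the spectral projections of a generic polynomial matrix, these sums with $n\ge3$ are logarithmic derivatives of the theta function of the spectral curve. For such a matrix $Y$, condition (iii) thus gives a Laplace transform of the type found in \cite{BG}.

Theorem~\ref{thm:dichotomy} is related to the classification of commuting difference operators, \cite{Krichever,MM}, and to that of finite-dimensional orbits of the multi-component KP hierarchy, \cite{LM}. There, the hypothesis concerns the operator, or the corresponding point of a Grassmannian. Here it concerns only the scalar function $\tau_P$, and no commuting operator is given.

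\subsection{The Wiener--Hopf method}

The next lemma is an algebraic form of the factorization argument used in \cite{Widom,BD,DFK}.

\begin{lemma}\label{thm:split}
Suppose that $F(L)=a+b$, where $a$ and $b$ commute with $L$ and $QaP=PbQ=0$. Here $a,b$ are band matrices or, if $L$ is bounded, bounded operators. Then $F$ is a Gaussian direction and $\kappa_2(F,F)=\tr[PaQbP]$.
\end{lemma}

\begin{proof}
Let $f=\sum t_jF_j(L)$, and work with formal series in $t$ and the $t_j$. The operator $P_f$ is characterized by $P_fQ=0$ and $P_fe^fP=e^fP$. Since $a$ preserves $\Ran P$ and $b$ preserves $\Ran Q$, it follows that $P_{f+tF}=e^{tb}P_fe^{-tb}$. As $b$ commutes with $L$, the right side of \eqref{second} does not change when $f$ is replaced by $f+tF$. So $F$ is a Gaussian direction. The variance is \eqref{second} at $f=0$.
\end{proof}

We evaluate such traces by Tate's residue formula \cite{Tate}, in the following form. Let $I$ be a finite subset of a Riemann surface, with local coordinates $t_p$. Let $\widehat H=\bigoplus_{p\in I}\C((t_p))$ and $\widehat H_0=\bigoplus_{p\in I}t_p^{m_p}\C[[t_p]]$ for some integers $m_p$. Let $a,b\in\widehat H$, with $a$ regular. Suppose that a subspace $H\subset\widehat H$ is stable under multiplication by $a$ and $b$, and that $H+\widehat H_0=\widehat H$. Then, for any projection $P$ of $H$ onto $H\cap\widehat H_0$,
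\begin{equation}\label{Tate}
\tr[PaQbP]=\sum_{p\in I}\Res_p\,b\,da .
\end{equation}
Indeed, $P$ extends to a projection of $\widehat H$ onto $\widehat H_0$. The finite rank operator $PaQbP=[PbP,PaP]$ has its range in $H$, and its trace is Tate's residue.

\section{Examples}\label{sect:examples}

\subsection{Periodic and Hessenberg right-limits}

Suppose that $L$ commutes with the shift $T$ by $m$ sites. Then $L$ is an $m\times m$ matrix over $\C[T,T^{-1}]$. Division by its characteristic polynomial gives $F(L)=\sum_{j<m}\sum_kc_{jk}(F)\,T^kL^j$, with $c_{jk}$ linear in $F$. The matrix $T^kL^j$ is triangular when $|k|\ge r$. By lemma~\ref{thm:split}, $F$ is a Gaussian direction if $c_{jk}(F)=0$ for all $|k|<r$. So every periodic band matrix satisfies the conditions of theorem~\ref{thm:dichotomy}.

If the $\varphi_j$ are polynomials of degree $j$, then $\rho\le1$. For a Gaussian matrix with $\rho=1$, the set $I$ constructed in section~\ref{sect:converse} is a single simple pole. In the decomposition $x=x_++x_-$, the function $x_+$ then has degree one on the component of that pole, which is therefore a sphere. This explains why higher genus does not appear in the CLTs for orthogonal polynomial ensembles or products of Ginibre matrices.

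\subsection{The band matrix of a Wiener--Hopf curve}\label{sect:Krichever}

We prove the second half of theorem~\ref{thm:converse}, using the construction of \cite{Krichever,MM}. Cumulants add when band matrices are interleaved, so we may take $\Sigma$ connected, of genus $\gamma$. If $I$ or $I^c$ is empty, then $\V=0$ and we take $L=0$.

Otherwise, let $(p_n)_{n\in\Z}$ and $(q_n)_{n\in\Z}$ list periodically, with multiplicity, the poles of $x$ in $I$ and in $I^c$. Choose divisors $\Delta_n$ of degree $\gamma-1$ such that $\Delta_{n+1}=\Delta_n+p_n-q_n$ and $H^0(\Delta_n)=0$ for all $n$. This is possible because the class of $\Delta_0$ has only to avoid countably many translates of the theta divisor. By the Riemann--Roch theorem, $H^0(\Delta_n+p_n)$ is spanned by one function $\psi_n$, and $\psi_n$ has the largest allowed pole at $p_n$. Counting dimensions, $\psi_i,\dots,\psi_j$ is a basis of
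\[
H^0(\Delta_i+p_i+\dots+p_j)=H^0(\Delta_n+p_n+\dots+p_j+q_i+\dots+q_{n-1}),\qquad i\le n\le j .
\]
Hence multiplication by $x$, $F_-$ and $F_+$ is given by band matrices $L$, $a$ and $b$ on the span $H$ of the $\psi_n$. The matrix $a$ does not raise the index and $b$ does not lower it. By lemma~\ref{thm:split}, $L$ is Gaussian. The range of $P$ consists of the functions in $H$ whose poles in $I$ are bounded by $\Delta_0$, so \eqref{Tate} gives $\kappa_2=\V$. \qed

\subsection{Hardy spaces}\label{sect:Hardy}

We prove the second half of theorem~\ref{thm:Hermitian}. We may assume that $S$ is connected. Let $I$ be the set of poles of $x$ in $S$. On $L^2(\partial S)$, let $A$ be multiplication by $x$ and let $P$ be the orthogonal projection onto the Hardy space $H^2(S)$. The operator $QAP$ has finite rank, because $xf\in H^2(S)$ when $f\in H^2(S)$ vanishes to high enough order on $I$.

Orthonormalize the spaces $(PAP)^k\Ran PAQ$, $k\ge0$, to get vectors $e_{-1},e_{-2},\dots$. Do the same with $(QAQ)^k\Ran QAP$ to get $e_0,e_1,\dots$. Their closed span reduces $A$ and $P$, and $[P,A]$ vanishes on its orthogonal complement. On this span, $A$ is a bounded Hermitian band matrix $L$. We pad it with zeros if one of the sequences terminates.

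Let $F_-$ be holomorphic on $S$ with $2\operatorname{Re}F_-=u_F$, and put $F_+=F(x)-F_-$. Then $F_+=\overline{F_-}$ on $\partial S$. The compressions of the multiplications by $F_-$ and $F_+$ satisfy the hypotheses of lemma~\ref{thm:split}, so $L$ is Gaussian. Apply \eqref{Tate} to the space of meromorphic functions with poles in $I$ which are of Hardy class near $\partial S$. By Stokes' theorem,
\begin{equation}\label{Stokes}
\kappa_2(F,F)=\sum_{p\in I}\Res_p\,F_+\,dF_-=\frac1{2\pi i}\oint_{\partial S}\overline{F_-}\,dF_-=\frac1{4\pi}\int_S|\nabla u_F|^2 .
\end{equation}

It remains to realize $L$ as a right-limit. Perturb the diagonal of $L_N$ by $o(1)$ so that its spectrum is simple. Let $J^{(N)}$ be the direct sum of this $2N\times2N$ matrix and an infinite diagonal matrix whose entries are large distinct integers. Let $\mu_N$ be the counting measure on the eigenvalues, let $\varphi_j(\xi)$ be the $j$-th coordinate of a unit eigenvector for $\xi$, and let $\tilde\varphi_j=\overline{\varphi_j}$. This BOE has right-limit $L$ along the full sequence. \qed

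\subsection{The annulus}\label{sect:annulus}

Let $x$ be as in theorem~\ref{thm:elliptic} and let $S=\{\lambda\le|u|\le1\}$. The boundary values of $F(x)$ are the same on both circles, so
\[
u_F(te^{i\theta})=\sum_{k\in\Z}\widehat F_k\,\frac{t^{|k|}+(\lambda/t)^{|k|}}{1+\lambda^{|k|}}\,e^{ik\theta}.
\]
There is no term in $\log t$, so $(S,x)$ is admissible. Green's formula turns \eqref{Dirichlet} into \eqref{elliptic}.

To get distinct critical values, take a divisor $D$ of $n\ge4$ points on the circle $|u|=\sqrt\lambda$. It is invariant under the involution $u\mapsto1/\bar u$ of the torus, so the functions which are real on $|u|=1$ form a real form of $H^0(D)$. The system $|D|$ embeds the torus in projective space, and a generic pencil of hyperplanes has $2n$ distinct critical values. Open subsets of a real form are Zariski dense. We may therefore take $x=f_1/f_0$, where $f_0,f_1$ are generic real elements of $H^0(D)$ and $f_0$ is close to $1$. The remaining claim of theorem~\ref{thm:elliptic} is proved in section~\ref{sect:monodromy}.

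\section{Proofs of the main results}\label{sect:proofs}

\subsection{Cyclic sums: proof of lemma~\ref{thm:cumulants}}\label{sect:formula}

The expression $\Omega_n$ is symmetric in the pairs $(a_i,z_i)$, linear over $\K$ in each argument, and invariant under simultaneous conjugation by a constant matrix. For $n\ge2$, writing $w$ for $z_{n+1}$,
\begin{equation}\label{insertion}
\Omega_{n+1}(a_1,\dots,a_n,b)=\sum_{i=1}^n\frac1{z_i-w}\,\Omega_n\big(a_1,\dots,[a_i,b(w)],\dots,a_n\big).
\end{equation}
Indeed, on the right side, the trace in which $b$ is inserted between $a_i$ and its successor $a_j$ receives the factor
\[
\frac1{z_i-w}-\frac1{z_j-w}=\frac{z_i-z_j}{(z_i-w)(w-z_j)} .
\]

Let $L$ be a finite matrix and $P$ any idempotent. Put $R_z=(z-L)^{-1}$ and $\Pi_z=(z-L)PR_z$, acting on the whole space. Since $PQ=QP=0$,
\begin{equation}\label{identities}
\begin{gathered}
QR_w\Pi_z=(z-w)\,QR_wPR_z,\qquad \Pi_z(1-\Pi_w)=(w-z)\,\Pi_zQR_w,\\
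(1-\Pi_w)\Pi_z=(z-w)(w-L)\,QR_wPR_z .
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{finite}
\kappa_n^P(R_{z_1},\dots,R_{z_n})=\Omega_n(\Pi_{z_1},\dots,\Pi_{z_n})-\frac{\delta_{n,2}\tr P}{(z_1-z_2)^2}.
\end{equation}
The first two identities in \eqref{identities} give $\tr\Pi_z\Pi_w-\tr P=(z-w)^2\tr PR_zQR_w$, which is the case $n=2$. When $P$ moves with velocity $QR_wP$, the three identities show that $\Pi_z$ moves with velocity
\[
(z-L)\,QR_wPR_z=[QR_w,\Pi_z]+\frac{[\Pi_z,\Pi_w]}{z-w}.
\]
The first term is an infinitesimal conjugation and does not change $\Omega_n$. So \eqref{tilt} and \eqref{insertion} prove \eqref{finite} by induction.

The operator $\Pi_z=P+[P,L]R_z$ preserves $\mathcal E$ and acts as $P$ on the quotient. By \eqref{insertion}, the quotient contributes nothing to $\Omega_n$ for $n\ge3$. For $n=2$, removing it replaces $\tr P$ by $\rho$. This proves \eqref{cumulants} for the matrices $L_M$. After clearing denominators, each coefficient is independent of large $M$, and the lemma follows. \qed

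\subsection{The spectral curve: proof of theorem~\ref{thm:dichotomy}}\label{sect:dichotomy}

Let $\F=\C(z)\subset\K$. Write $\Pi=\sum_\alpha u_\alpha h_\alpha$, where the $h_\alpha$ are matrices over $\F$ and the series $u_\alpha\in\K$ are linearly independent over $\F$. Let $\h$ be the $\F$-span of the $h_\alpha$, and let $\g\subset\mathfrak{gl}_d(\F)$ be the Lie algebra which it generates. A subscript $\K$ denotes extension of scalars. The series $z^ku_\alpha$ are independent over $\C$, hence so are their tensor products. Clearing denominators, we see that
\begin{equation}\label{independence}
\text{the products $u_{\alpha_1}(z_1)\cdots u_{\alpha_n}(z_n)$ are linearly independent over $\C(z_1,\dots,z_n)$.}
\end{equation}

\begin{proposition}\label{thm:derived}
If there is a non-constant Gaussian direction $F$, then $\Omega_n(\nu,b_2,\dots,b_n)=0$ for all $n\ge2$, all $\nu\in[\g,\g]$ and all $b_2,\dots,b_n\in\g$.
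\end{proposition}

\begin{proof}
Let $A$ be the polynomial part of $F(z)\Pi(z)$. We first show that, for $n\ge2$,
\begin{equation}\label{stationary}
\sum_{i=1}^n\Omega_n(a_1,\dots,[A,a_i],\dots,a_n)=0\qquad\text{for all }a_1,\dots,a_n\in\g_\K .
\end{equation}
The coefficient of $w^{-1}$ in $F(w)\Pi(w)/(z-w)$ depends on how the denominator is expanded. It equals
\begin{equation}\label{expansions}
-A(z)\ \text{ in powers of }z/w,\qquad\qquad F(z)\Pi(z)-A(z)\ \text{ in powers of }w/z .
\end{equation}
By hypothesis, the coefficient of $w^{-1}$ in $F(w)W_{n+1}(z_1,\dots,z_n,w)$ is zero. By \eqref{insertion} and the first expansion, this is \eqref{stationary} with all $a_i=\Pi$. By \eqref{independence}, it then holds for all $a_i\in\h$.

Suppose that \eqref{stationary} holds for rational arguments $(a_1,\dots,a_n,b)$. Multiply it by $z_i-w$ and set $w=z_i$. By \eqref{insertion} and the Jacobi identity, we obtain \eqref{stationary} for $(a_1,\dots,[a_i,b],\dots,a_n)$. Induction on the total number of brackets gives \eqref{stationary} on $\g$, and linearity extends it to $\g_\K$.

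Now fix $a\in\g_\K$ with $[a,\Pi]=\pm a$. Consider all the expressions $\Omega_n(a,b_2,\dots,b_n)$, with $n\ge2$ and $b_j\in\g_\K$, as Laurent series in $1/z_1$. Their degrees in $z_1$ are bounded by the degree of $a$. Suppose that they do not all vanish, and choose one of maximal degree $m$. By linearity, we may take its $b_j$ in $\g$. The series
\[
F(w)\,\Omega_{n+1}(a,b_2,\dots,b_n,\Pi)\in\C(z_2,\dots,z_n)((1/w))((1/z_1))
\]
has degree at most $m$ in $z_1$, and so has its coefficient of $w^{-1}$. We compute this coefficient from \eqref{insertion}. The second expansion in \eqref{expansions} applies for $i=1$, and the first one for $i\ge2$. The terms containing $A$ cancel by \eqref{stationary}. What remains is
\[
F(z_1)\,\Omega_n([a,\Pi],b_2,\dots,b_n)=\pm F(z_1)\,\Omega_n(a,b_2,\dots,b_n),
\]
which has degree $m+\deg F>m$. This contradiction shows that all these expressions vanish.

Since $\Pi$ is idempotent, $(\ad\Pi)^3=\ad\Pi$. So for $b\in\g$, the matrix $[\Pi,b]$ is a sum of two elements $a$ as above. Hence $\sum_\alpha u_\alpha(z_1)\,\Omega_n([h_\alpha,b],b_2,\dots,b_n)=0$, and each term vanishes by \eqref{independence}. Finally, $[\h,\g]=[\g,\g]$ because $\h$ generates $\g$.
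\end{proof}

{\it Proof that (i) implies (iii).} The case $n=2$ of the proposition gives $\tr\nu(z)b(w)=0$. Setting $w=z$, we get $\tr\nu b=0$ for all $\nu\in[\g,\g]$ and $b\in\g$. By Cartan's criterion $\g$ is solvable, and by Lie's theorem $[\g,\g]_\K$ consists of nilpotent matrices.

We use two facts which hold over any field of characteristic zero, \cite[Ch.~VII, \S2.3 and \S3.4]{Bourbaki}. An $\ad$-semisimple element lies in a Cartan subalgebra. Any two Cartan subalgebras of a solvable Lie algebra are conjugate under $e^{\ad\nu}$ for some $\nu$ in the derived algebra.

Let $\mathfrak c$ be a Cartan subalgebra of $\g$, so that $\mathfrak c_\K$ is one of $\g_\K$. There is then $\nu\in[\g,\g]_\K$ such that the idempotent $\Pi_0=e^\nu\Pi e^{-\nu}$ lies in $\mathfrak c_\K$. We have
\begin{equation}\label{congruence}
\Pi-\Pi_0\in[\g,\g]_\K ,
\end{equation}
so $\Omega_n(\Pi,\dots,\Pi)=\Omega_n(\Pi_0,\dots,\Pi_0)$ by proposition~\ref{thm:derived}.

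On $\mathfrak c_\K$, the operator $\ad\Pi_0$ is both semisimple and nilpotent, so $\Pi_0$ is central. Let $\mathcal B$ be the commutative unital $\F$-algebra generated by the center of $\mathfrak c$, and let $\mathcal B_s$ be the subalgebra of its semisimple elements. By uniqueness of the Jordan decomposition, $\Pi_0\in(\mathcal B_s)_\K$. The algebra $\mathcal B_s$ is a product of finite extensions of $\F$, so it has a primitive element $Y$. Clearing denominators makes $Y$ polynomial.

\medskip
{\it Proof that (iii) implies (ii).} Write $\Pi_0=\sum_{j<d}v_jY^j$ with $v_j\in\K$. For $n\ge3$, the rational function $\Omega_n(Y^{j_1},\dots,Y^{j_n})$ has no poles on the diagonals, by \eqref{insertion} and symmetry. So it is a polynomial, of degree less than $d\deg Y$ in each variable. Hence $F$ is a Gaussian direction as soon as the coefficient of $z^{-1}$ in $F(z)z^kv_j(z)$ vanishes for $0\le j<d$ and $0\le k<d\deg Y$. These conditions do not depend on $n$, which proves (ii). Clearly (ii) implies (i). \qed

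\subsection{Gaussian fluctuations: proof of theorem~\ref{thm:converse}}\label{sect:converse}

Let $L$ be Gaussian, and let $Y$ and $\Pi_0$ be as constructed above. Let $\Sigma$ be the disjoint union of the Riemann surfaces of the irreducible factors of $\det(y-Y(x))$, each repeated according to its multiplicity. Then $x$ has degree $d$ on $\Sigma$. Let $\pi:\tS\to\mathbb P^1$ be the Riemann surface of the splitting field, let $\Gamma$ be the Galois group, and fix a point $\infty_0\in\pi^{-1}(\infty)$.

A {\it sheet} is a holomorphic map $s:\tS\to\Sigma$ with $x\circ s=\pi$. There are $d$ sheets, and $\Gamma$ permutes them by $sg=s\circ g$. The idempotents of $\K[Y]$ correspond to sets of poles of $x$. So there is a set $I$ of poles with the following property. If $\I=\{s:s(\infty_0)\in I\}$, then $\Pi_0$ is the expansion at $q=\infty_0$ of the spectral projection $\Pi_0(q)$ of $Y(\pi(q))$ for the eigenvalues $y(s(q))$, $s\in\I$. In particular $|\I|=\rho$, the function $\Pi_0$ is meromorphic on $\tS$, and
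\begin{equation}\label{ng}
n_g:=\tr\Pi_0(p)\Pi_0(gp)-\rho=|\I\cap\I g|-\rho\qquad(g\in\Gamma).
\end{equation}
Below, $p\in\tS$ is a generic point near $\infty_0$, and we write $z=\pi(p)$ and $w=\pi(q)$. By \eqref{cumulants}, $W_2(z,w)\,dw$ continues to the differential
\[
\omega_z(q)=\frac{\tr\Pi_0(p)\Pi_0(q)-\rho}{(z-w)^2}\,dw\qquad\text{on }\tS .
\]

\begin{lemma}\label{thm:exact}
We have $\omega_z=-d\phi_z$, where $\phi_z$ is meromorphic on $\tS$ and has poles only at the points $gp$, with principal parts $n_g/(w-z)$.
\end{lemma}

\begin{proof}
Let $\ell_z(x)=\log(1-x/z)$. For a finite matrix, $QR_wP=(w-QLQ)^{-1}QLP\cdot PR_wP$. Hence
\[
P(z-L)R_wP=\big(z-PLP-PLQ(w-QLQ)^{-1}QLP\big)\,PR_wP ,
\]
and taking determinants,
\[
\frac{\tau_P(\ell_z-\ell_w)}{\tau_P(\ell_z)\,\tau_P(-\ell_w)}=\det\big(1-(z-PLP)^{-1}\cdot PLQ(w-QLQ)^{-1}QLP\big).
\]
Apply this to $L_M$. The factor which depends on $w$ is supported in the rows and columns $-r,\dots,-1$. So the right side is $\det(1-M_-(z)M_+(w))$ for two $r\times r$ matrices $M_\pm$. Let $M\to\infty$ coefficientwise. Since $L$ is Gaussian, the left side becomes $E(z,w)=\exp(-\kappa_2(\ell_z,\ell_w))$. Thus $E$ is a finite sum of products of a series in $1/z$ and a series in $1/w$, and $\partial_z\partial_w\log E=-W_2$.

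The power series $W_2$ converges, because $(z-w)^2W_2$ does. So $E$ is holomorphic near $(\infty,\infty)$, and the functions $E(\cdot,w)$ span a space of finite dimension $m\ge1$. On a small generic disk $D$ near infinity, they solve a monic linear differential equation of order $m$. Therefore $\phi=\partial_z\log E$ satisfies
\begin{equation}\label{Riccati}
\phi^m+\mathcal R\big(z;\phi,\partial_z\phi,\dots,\partial_z^{m-1}\phi\big)=0 ,
\end{equation}
where $\mathcal R$ does not depend on $w$ and is a polynomial of total degree less than $m$ in $\phi$ and its derivatives.

We have $d_w\phi=-\omega_z$. So $\phi$ continues along every path in $\tS$ which avoids $\pi^{-1}(\overline D)$ and the poles of $\Pi_0$. It remains holomorphic in $z\in D$, and \eqref{Riccati} persists. A loop adds a period $c(z)$ to $\phi$. If we run through the loop $j$ times, \eqref{Riccati} becomes a polynomial identity in $j$ with leading coefficient $c(z)^m$. Hence $c=0$, and $\omega_z$ is exact.

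Next, let $t$ be a local coordinate at a pole of $\Pi_0$, and suppose that $\phi=c(z)t^{-k}+\cdots$ with $k\ge1$. The coefficient of $t^{-km}$ in \eqref{Riccati} is $c(z)^m$, so again $c=0$. The only remaining poles lie above $z$, and \eqref{ng} gives their principal parts.
\end{proof}

Let $\eta$ be a holomorphic differential on $\tS$. The residue theorem for $\phi_z\eta$ gives $\sum_gn_g\,g^*\eta=0$. Also $\sum_gg^*\eta=0$, since this differential descends to $\mathbb P^1$. Take the sheets as an orthonormal basis of a permutation representation of $\Gamma$. Put $v=\sum_{s\in\I}s$, and let $U$ be the span of the orbit $v\Gamma$. By \eqref{ng}, we have shown that
\begin{equation}\label{annihilate}
\sum_{g\in\Gamma}\langle v,vg\rangle\,g^*\eta=0 .
\end{equation}
The operator $\Phi u=\sum_g\langle u,vg\rangle\,vg$ is equivariant and positive definite on $U$. If $\Theta$ is an equivariant map from $U$ to the holomorphic differentials, then $\Theta(\Phi v)=0$ by \eqref{annihilate}. So $\Theta\Phi$ vanishes on $U$, and $\Theta=0$. In other words,
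\begin{equation}\label{Hom}
\operatorname{Hom}_\Gamma\big(U,H^{1,0}(\tS)\big)=0 .
\end{equation}
For a holomorphic differential $\eta$ on $\Sigma$, apply this to the map $s\mapsto s^*\eta$. We get
\begin{equation}\label{trace}
\sum_{s\in\I}s^*\eta=0 .
\end{equation}
Multiplying by $F(z)$ and taking the residue at infinity gives \eqref{ML}. So $(\Sigma,x,I)$ is a Wiener--Hopf curve.

It remains to identify $\kappa_2$. By \eqref{trace} and the Mittag-Leffler criterion, there is a meromorphic function $h_z$ on $\Sigma$ whose only poles are the points $s(p)$, $s\in\I$, with principal parts $1/(z-x)$. At $q=gp$, the function $\sum_{s\notin\I}h_z(s(q))$ has principal part $(\rho-|\I\cap\I g|)/(z-w)$. By lemma~\ref{thm:exact}, it differs from $\phi_z$ by a constant. Hence, for any polynomial $G$,
\begin{equation}\label{resolvent}
\begin{aligned}
\sum_{k\ge0}\frac{\kappa_2(x^k,G)}{z^{k+1}}&=\Res_{w=\infty}G(w)\,d\phi_z=\sum_{p'\in I^c}\Res_{p'}\,G(x)\,dh_z\\
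&=-\sum_{p'\in I^c}\Res_{p'}\,h_z\,dG_-=-\sum_{s\in\I}\frac{dG_-}{dx}\big(s(p)\big).
\end{aligned}
\end{equation}
The third equality holds because $h_z$ and $G_+$ are regular on $I^c$, and the last one is the residue theorem. Multiplying by $F(z)$ and taking the coefficient of $z^{-1}$, we obtain $\kappa_2(F,G)=\sum_{p'\in I}\Res_{p'}F(x)\,dG_-=\V(F,G)$. \qed

\subsection{The real structure: proof of theorem~\ref{thm:Hermitian}}\label{sect:real}

Let $L$ be bounded, Hermitian and Gaussian. We will show that positivity makes the curve the double of a bordered surface. A similar phenomenon is known for subnormal operators of finite type, \cite{Yakubovich}.

The operator $C=i[P,L]$ is Hermitian and invertible on $\mathcal E$. Let $M(z)$ be the compression of $(z-L)^{-1}$ to $\mathcal E$, so that $\Pi(z)=P-iCM(z)$ is analytic for $z\notin\R$. Give $\mathcal E$ the non-degenerate Hermitian form $\{u,u'\}=\langle C^{-1}u,u'\rangle$, for which the adjoint of $a$ is $a^\#=Ca^*C^{-1}$. Since $CP=QC$,
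\begin{equation}\label{reality}
\Pi(\bar z)^\#=1-\Pi(z).
\end{equation}

Let $\mathcal A$ be the unital associative $\F$-algebra generated by $\h$. By \eqref{reality}, it is stable under $a(z)\mapsto a(\bar z)^\#$. The ideal $\mathcal N$ generated by $[\g,\g]$ is nilpotent by Lie's theorem, and $\mathcal A=\F[Y]\oplus\mathcal N$ by \eqref{congruence}. So $\mathcal N$ is the radical, and the involution descends to $\F[Y]$. This is the algebra of meromorphic functions on the surface $\Sigma_0$ formed by one copy of each component of $\Sigma$. We obtain an antiholomorphic involution $\sigma$ of $\Sigma_0$ with $x\circ\sigma=\bar x$.

For $z$ outside a finite set, the values of a basis of $\mathcal A$ span an algebra $\mathcal A_z$. The points $p\in\Sigma_0$ above $z$ define distinct characters $\chi_p$ of $\mathcal A_z$, and $\chi_{\sigma p}(a^\#)=\overline{\chi_p(a)}$. By analytic continuation, $\Pi(z)\in\mathcal A_z$ for non-real $z$. The function
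\[
\epsilon(p)=\chi_p\big(\Pi(x(p))\big)\in\{0,1\}
\]
is locally constant off $x^{-1}(\R)$ and a finite set. It equals $1$ near $I$ and $0$ near $I^c$, and $\epsilon\circ\sigma=1-\epsilon$ by \eqref{reality}.

We claim that if $\epsilon$ jumps across an arc of $x^{-1}(\R)$, then $\sigma$ fixes this arc. For almost every $p$ on the arc, $M$ has boundary values at $t=x(p)$. The matrix
\[
D=\Pi(t+i0)-\Pi(t-i0)=2C\operatorname{Im}M(t+i0)\in\mathcal A_t
\]
satisfies $D^\#=D$, $\{Du,u\}\le0$ and $\chi_p(D)=\pm1$. Let $e\in\mathcal A_t$ be the Riesz projection of $D$ for the eigenvalue $\chi_p(D)$. Then $e^\#=e$ and $\chi_p(e)=1$. On $\Ran e$, the form $\{Du,u'\}$ is non-degenerate and semi-definite, hence definite. The matrix $D$ is self-adjoint for this form, so $D=\pm1$ on $\Ran e$. It follows that $\{\cdot,\cdot\}$ is definite on $\Ran e$. If $a=a^\#\in\mathcal A_t$, then $\chi_p(a)=\chi_p(eae)$ is an eigenvalue of $eae$ and is therefore real. Thus $\chi_{\sigma p}=\chi_p$, which proves the claim.

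Consequently, $\epsilon$ extends to a locally constant function off the fixed set of $\sigma$. On a component without fixed points, all or none of the poles lie in $I$, so it does not contribute to $\V$. On the other components, the fixed set is a union of circles whose two sides are exchanged by $\sigma$. Hence the closure $S$ of $\{\epsilon=1\}$ in these components is a bordered surface whose boundary is the fixed set. The function $x$ is real on $\partial S$. It has no pole there, because $\epsilon$ is constant near each pole, and its poles in $S$ are those of $I$.

For real $F$, uniqueness of the decomposition lets us choose $F_+=\overline{F_-\circ\sigma}$. Then $u_F=2\operatorname{Re}F_-$, so $(S,x)$ is admissible. Repeating each component with its multiplicity, \eqref{Dirichlet} follows from theorem~\ref{thm:converse} and the computation in \eqref{Stokes}. \qed

\section{Monodromy and universality classes}\label{sect:monodromy}

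We keep the notation of section~\ref{sect:converse}. The use of the representation $U$ is in the spirit of the solution of the polynomial moment problem, \cite{PM}. Let $U_0$ be the orthogonal complement of the invariant vectors in $U$. It is defined over $\mathbb Q$ and has dimension at most $d-1$. By \eqref{Hom} and complex conjugation,
\begin{equation}\label{H1}
\operatorname{Hom}_\Gamma\big(U_0,H^1(\tS,\C)\big)=0 .
\end{equation}

\begin{proof}[Proof of corollary~\ref{thm:universality}]
Let $g_b\in\Gamma$ be a local monodromy at $b\in\mathbb P^1$. Triangulate the sphere so that the branch points are vertices, and lift the triangulation to $\tS$. Comparing the multiplicities of $U_0$ in the cochains and in the cohomology, we get from \eqref{H1}
\[
\sum_b\operatorname{rank}\,(g_b-1)|_{U_0}=2\dim U_0\le2d-2 .
\]
So $g_b$ acts non-trivially on $U$ for at most $2d-2$ points $b$.

By lemma~\ref{thm:exact}, the branch $g^*\omega_z$ is determined by its polar coefficients $n_{gh}=\langle vh^{-1},vg\rangle-\rho$, $h\in\Gamma$. Knowing these numbers is equivalent to knowing $vg$. So these points $b$ are exactly the branch points of $W_2$, and we may replace $\tS$ by its quotient by the kernel of the action on $U$. This is a cover of degree at most $d!$ branched only over these points. There are finitely many such covers, and finitely many choices of $\infty_0$ and of the integers $-d\le n_g\le0$. This proves (a).

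For $2/\beta$ times the variance \eqref{GUE}, we have
\[
(z-w)^2\,W_2(z,w)=\frac1\beta\Big(\frac{zw-1}{\sqrt{z^2-1}\sqrt{w^2-1}}-1\Big).
\]
On the second branch, its value at $w=z$ is $-2/\beta$. This must be one of the integers $n_g\in[-\rho,0]$, which proves (b).
\end{proof}

The {\it Bergman kernel} $B$ of a compact Riemann surface is the symmetric bidifferential with vanishing $a$-periods whose only singularity is $dt\,dt'/(t-t')^2$ on the diagonal. Its $b$-periods in one variable are holomorphic differentials in the other. For a real vector $c$ indexed by the sheets of a cover, put
\[
B_c(p,q)=\sum_{s,s'}c_sc_{s'}\,B\big(s(p),s'(q)\big)-|c|^2\frac{dz\,dw}{(z-w)^2}.
\]
In the variable $q$, its only poles are double poles at the points $gp$, with coefficients $\langle c,cg\rangle-|c|^2$. It is exact if $\sum_sc_s\,s^*\eta=0$ for all holomorphic $\eta$. By \eqref{trace} and lemma~\ref{thm:exact}, every Gaussian band matrix therefore satisfies
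\begin{equation}\label{Bergman}
W_2(z,w)\,dz\,dw=\sum_{s,s'\in\I}B\big(s(p),s'(q)\big)-\frac{\rho\,dz\,dw}{(z-w)^2}.
\end{equation}

\begin{proposition}\label{thm:reflection}
Suppose that the image of $\Gamma$ in $\operatorname{GL}(U_0)$ is generated by reflections. Then it is a product of Weyl groups of classical type, and $W_2\,dz\,dw$ is a finite sum of kernels $B_c$ on covers of genus zero or one.
\end{proposition}

The absence of exceptional types parallels the classification of minuscule pairs of height one, \cite{Serre}. We give a direct argument.

\begin{proof}
Since $U_0$ is rational, the image is a product of irreducible Weyl groups $\Gamma_j$, and $U_0$ is the sum of their reflection representations $U_j$. The component $v_j$ of $v$ in $U_j$ is non-zero. Choose a sheet $s$ whose component $u$ in $U_j$ is non-zero. For $g$ uniform in $\Gamma_j$, the random variable $Z=\langle u,v_jg\rangle$ takes at most two values, because it differs by a constant from $\langle s,vg\rangle\in\{0,1\}$.

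For an exceptional group of rank $n$, the invariants of degree at most four are polynomials in the squared norm, \cite[\S3.7]{Humphreys}. So the first four moments of $Z$ are those of a linear function on a sphere in $\R^n$. Thus $\mathbb EZ=\mathbb EZ^3=0$ and $\mathbb EZ^4/(\mathbb EZ^2)^2=3n/(n+2)>1$. But a two-valued variable with vanishing first and third moments has constant modulus. Hence $\Gamma_j$ is classical.

In type $A_{n-1}$, the natural cover with $n$ sheets has permutation representation $U_j\oplus\C$, so it has genus zero by \eqref{H1}. In the other types, the cover with sheets $\pm e_1,\dots,\pm e_n$ is a double cover of the one whose sheets are the pairs $\{\pm e_i\}$. Their permutation representations differ by $U_j$. By \eqref{H1} they have the same genus, which is at most one by the Riemann--Hurwitz formula.

Embed $U_j$ isometrically in the permutation representation of this cover, and let $c^j$ be the image of $v_j$. By \eqref{Hom}, $B_{c^j}$ is exact. Since $\sum_j(\langle v_j,v_jg\rangle-|v_j|^2)=n_g$, lemma~\ref{thm:exact} gives $W_2\,dz\,dw=\sum_jB_{c^j}$.
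\end{proof}

We conclude by showing that genus one is needed.

\begin{proof}[End of the proof of theorem~\ref{thm:elliptic}]
The variance \eqref{elliptic} belongs to the Wiener--Hopf curve $\Sigma=\C^*/\lambda^{2\Z}$, the double of the annulus, with $I$ the set of poles in the annulus. The map $u\mapsto\lambda u$ is an involution of $\Sigma$ without fixed points. It preserves $x$ and exchanges $I$ and $I^c$. Label the sheets in $\I$ by $e_1,\dots,e_n$ and their images by $-e_1,\dots,-e_n$.

Each of the $2n$ local monodromies exchanges some $e_i$ with some $\pm e_j$, $j\ne i$. So it is a reflection in the Weyl group of type $D_n$. Together they act transitively on the $2n$ sheets. After changes of sign, $n-1$ of them generate the symmetric group, and transitivity requires one more which exchanges some $e_i$ with some $-e_j$. Hence they generate the whole Weyl group.

For any Wiener--Hopf curve, the series $\sum_k\V(x^k,G)z^{-k-1}$ equals the last expression in \eqref{resolvent}. On $\Sigma$, take $G=x=x_++x_-$ and put $\psi=dx_-/dx-1/2$. Since $x_-(\lambda u)-x_+(u)$ is constant, $\psi(\lambda u)=-\psi(u)$. Also $\psi=-1/2$ on $I$, so $\psi\ne0$. By irreducibility, the functions $\psi\circ s$, $s\in\I$, are a basis of a copy of the reflection representation. Up to a sign and an additive constant, the series for $G=x$ is their sum.

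Suppose that \eqref{elliptic} is a linear combination of covariances of genus zero, and pass to a common Galois cover. Then this sum is a linear combination of branches of meromorphic functions on covers of genus zero. So the reflection representation occurs in the permutation representation of one such cover. By Frobenius reciprocity, the stabilizer of one of its sheets fixes a non-zero vector $\zeta\in\R^n$. The cover whose sheets are the points of the orbit $O$ of $\zeta$ is then an image of the sphere, so its genus $\gamma$ is zero.

We now compute $\gamma$. The $n(n-1)$ reflections of type $D_n$ are conjugate. So each of them moves the same proportion $\delta$ of $O$, and $\delta$ is also the proportion of reflections which move $\zeta$. If $\zeta$ has $k$ non-zero coordinates, the number of these reflections is at least
\[
2k(n-k)+\binom k2\ge2(n-1).
\]
The inequality holds for $1\le k\le n$ by concavity, since it holds at $k=1$ and, for $n\ge4$, at $k=n$. Thus $\delta\ge2/n$. By the Riemann--Hurwitz formula,
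\[
2\gamma-2=-2|O|+2n\cdot\frac{\delta|O|}2\ge0 ,
\]
which contradicts $\gamma=0$.
\end{proof}

\end{document}
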